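\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\la{\lambda}
\def\si{\sigma}
\def\e{\varepsilon}
\def\de{\delta}
\def\om{\omega}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\TT{{\mathbb T}}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Circles in the spectrum and invariant projections]{Circles in the spectrum and invariant projections in von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a contraction in a type III factor whose spectrum contains the unit circle has a non-trivial invariant projection in that factor. More precisely, the Brown--Chevreau--Pearcy theorem holds relative to a von Neumann algebra with separable predual if and only if the algebra is not a factor of type II. The positive result comes from a factorization theorem with coefficients in the commutant, which also gives exact compressions of all powers of a contraction and a reflexivity theorem inside the factor. We also show that every non-scalar subnormal operator, and every hyponormal operator with thick spectrum, has a non-trivial invariant projection in the von Neumann algebra it generates.
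\end{abstract}

\maketitle

\section{Introduction}

Three of the main existence theorems for invariant subspaces on Hilbert space were obtained by the method of S.~Brown. They concern subnormal operators \cite{Br78}, hyponormal operators with thick spectrum \cite{Br87}, and contractions $T$ whose spectrum $\si(T)$ contains the unit circle $\TT$. The last one is due to Brown, Chevreau and Pearcy \cite{BCP}; see also \cite{Be90} and \cite{AM}. Some hypothesis is needed, since the invariant subspace problem has a negative solution \cite{Claude}. Moreover, the circle cannot be replaced by any smaller closed subset of $\TT$, see \cite{KL}.

The subspaces produced by this method are generated by a vector found through successive approximations, and they need not respect any symmetry of $T$. This leads to the invariant subspace problem \emph{relative to a von Neumann algebra}. Given a von Neumann algebra $M$ and $T\in M$, one looks for a projection $P\in M$, $P\ne 0,I$, such that $TP=PTP$. Equivalently, one looks for a subspace invariant under both $T$ and the commutant $M'$. Every hyperinvariant subspace is of this kind. Central projections are always invariant, so the problem is about factors.

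In a factor of type $\mathrm{II}_1$, Haagerup and Schultz \cite{HS} found invariant projections for all operators whose Brown measure is not a point mass. Their construction depends on the trace, and we know of no comparable existence theorem for factors of type III. In the opposite direction, an operator without non-trivial invariant projections was constructed in the hyperfinite $\mathrm{II}_1$ factor in \cite{OAI}, and then in every factor of type II or III with separable predual in \cite{Rel}. So it is natural to ask which of the classical theorems survive in the relative setting. For the Brown--Chevreau--Pearcy theorem we give a complete answer.

\begin{theorem}\label{main1}
Let $M$ be a von Neumann algebra on a separable Hilbert space. Then the three conditions below are equivalent:
\begin{itemize}
\item[(i)] every contraction $T\in M$ with $\TT\subset\si(T)$ has a non-trivial invariant projection in $M$;
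\item[(ii)] every contraction $T\in M$ whose spectrum is the closed unit disc has a non-trivial invariant projection in $M$;
\item[(iii)] $M$ is not a factor of type {\rm II}.
\end{itemize}
\end{theorem}

For factors of type I this is the theorem of \cite{BCP}. The main new assertion is that (i) holds in every factor of type III. For type II we start from the examples in \cite{Rel}, and show that their spectrum can be enlarged to the whole disc without creating invariant projections.

Our starting point was the paper \cite{MT} of M\"uller and Tomilov, who used joint numerical ranges to study what a circle in the spectrum means for orbits. They proved that if $T^n\to0$ weakly and $\TT\subset\si(T)$, then for each $\e>0$ some projection $P$ of infinite rank satisfies $\sup_{n\ge1}\|PT^nP\|<\e$. For $\e=0$ such a relation would give an invariant subspace. The next theorem shows that in a type III factor one can reach $\e=0$, and even prescribe the compression, under a natural hypothesis. Recall that a completely non-unitary contraction has a functional calculus $f\mapsto f(T)$ on $H^\infty$, and that its powers tend to zero weakly.

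\begin{theorem}\label{main2}
Let $M$ be a factor of type {\rm III} on a separable Hilbert space $H$, let $N=M'$, and let $T\in M$ be a completely non-unitary contraction. Then the three conditions below are equivalent:
\begin{itemize}
\item[(i)] $\|f(T)\|=\|f\|_\infty$ for all $f\in H^\infty$;
\item[(ii)] for every $L\in L^1(\TT;N_*)$ there are $x,y\in H$ such that
$$
\langle bT^nx,y\rangle=\int_\TT\zeta^nL(\zeta)(b)\,dm(\zeta),\qquad b\in N,\ n\ge0;
$$
\item[(iii)] for every $C\in M$ with $\|C\|<1$ there is an isometry $V\in M$ such that
$$
V^*T^nV=C^n,\qquad n\ge0.
$$
\end{itemize}
If they hold, then every $A\in M$ which leaves invariant all invariant projections of $T$ in $M$ has the form $A=f(T)$ with $f\in H^\infty$.
\end{theorem}

For $C=0$ we get a projection $P\in M$, equivalent to $I$, with $PT^nP=0$ for \emph{all} $n\ge1$. Theorem \ref{main2} is a relative version of the factorization theorem of Bercovici \cite{Be88} and Chevreau \cite{Ch}, of the dilation theory of Bercovici, Foias and Pearcy \cite{BFP}, and of the reflexivity theorem of Brown and Chevreau \cite{BC}. Note that the implication (i)$\Rightarrow$(iii) is false in $B(H)$.

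In contrast to Theorem \ref{main1}, the two theorems of S.~Brown hold in \emph{every} von Neumann algebra. Thick compact sets are defined in Section \ref{prelim}; they include all compact sets with non-empty interior.

\begin{theorem}\label{main3}
Let $T$ be a non-scalar operator on a separable Hilbert space. Suppose that $T$ is subnormal, or that $T$ is hyponormal and $\si(T)$ is thick. Then $T$ has a non-trivial invariant projection in the von Neumann algebra generated by $T$.
\end{theorem}

Thus $T$ shares a non-trivial invariant subspace with all operators that commute with both $T$ and $T^*$. For subnormal contractions whose powers do not tend strongly to zero, this follows from Gamal's theorem on hyperinvariant subspaces \cite{Ga}.

The proofs follow the scheme of \cite{Br78} and \cite{BFP}, in which an error is corrected by adding vectors that hardly interact with the previous ones. As in \cite{MT}, the corrections come from simultaneous, almost scalar compressions of finitely many operators. The difficulty is that we have to control all powers of $T$ and all elements of $M'$ at once. Subspaces of finite codimension are of no help, since a single vector may be cyclic for $M'$. Instead, we use the non-commutative Egorov theorem to find a non-zero projection on which the Fourier series of the unitary dilation converges in norm. This reduces the problem to finitely many operators. The projection may be very small, but in a type III factor it is still equivalent to the identity, so nothing is lost.

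\section{Notation}

Throughout, $H$ is a separable complex Hilbert space, $M\subset B(H)$ is a von Neumann algebra, $N=M'$ is its commutant, and $N_*$ is the predual of $N$. For $T\in M$ we write $\Lat_M(T)$ for the set of projections $P\in M$ with $TP=PTP$, and we call this set trivial if it equals $\{0,I\}$. The projection onto a closed subspace lies in $M$ exactly when the subspace is invariant under $N$.

For $x,y\in H$ define $\om_{x,y}\in N_*$ by $\om_{x,y}(b)=\langle bx,y\rangle$. Then
\begin{equation}\label{omega}
|\langle x,y\rangle|\le\|\om_{x,y}\|=\|\om_{y,x}\|\le\|x\|\,\|y\|,\qquad
\om_{Ax,y}=\om_{x,A^*y}\quad(A\in M).
\end{equation}

The open unit disc is denoted by $\DD$, normalized Lebesgue measure on $\TT$ by $m$, and the characteristic function of a set $E$ by $\chi_E$. A \emph{density} is a non-negative function on $\TT$ with integral $1$. An example is the Poisson kernel $p_\la(\zeta)=(1-|\la|^2)|\zeta-\la|^{-2}$, $\la\in\DD$. The spaces $L^2(\TT;H)$ and $L^1(\TT;N_*)$ are Bochner spaces, and $g\otimes\om$ is the function $\zeta\mapsto g(\zeta)\om$. Operators on $H$ act on $L^2(\TT;H)$ pointwise, and $M_f$ is multiplication by $f\in L^\infty(\TT)$.

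\section{Preliminaries}\label{prelim}

We first collect the known results that will be used. Our references are \cite{KR} for von Neumann algebras and \cite{NF} for contractions.

Let $M$ be a factor of type III. Then every non-zero projection in $M$ has the form $VV^*$ for an isometry $V\in M$. In particular, we can fix isometries $S_1,S_2,\dots\in M$ with mutually orthogonal ranges. They satisfy
\begin{equation}\label{Sk}
\lim_{k\to\infty}\|S_k^*x\|=0,\qquad x\in H.
\end{equation}
The same applies to $N$, which is also a factor of type III. Furthermore, every $\om\in N_*$ can be written as
\begin{equation}\label{vector}
\om=\om_{\xi,\eta}\qquad\text{with}\qquad \|\xi\|^2=\|\eta\|^2=\|\om\|.
\end{equation}
Indeed, if $x\ne0$ and $s\in N$ is an isometry with range $\overline{Mx}$, then $s^*x$ is cyclic for $M$, and so separating for $N$. Hence positive normal functionals on $N$ are vector functionals, and \eqref{vector} follows by polar decomposition, see \cite[Sections 7.2 and 7.3]{KR}.

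A compact set $K\subset\CC$ is \emph{thick} if there is a non-empty bounded open set $\Omega$ such that $\sup_{K\cap\Omega}|f|=\sup_\Omega|f|$ for all $f\in H^\infty(\Omega)$. By \cite{Br87}, this holds whenever the rational functions with poles off $K$ are not dense in $C(K)$.

Besides the three classical theorems \cite{Br78}, \cite{Br87}, \cite{BCP}, which we need only for factors of type I, we use the following results.
\begin{itemize}
\item[(A)] (Apostol \cite{Ap}, see also \cite{BCP} and \cite{Be90}.) If $T$ is a completely non-unitary contraction with $\TT\subset\si(T)$ and with no non-trivial hyperinvariant subspace, then $\|f(T)\|=\|f\|_\infty$ for all $f\in H^\infty$.
\item[(B)] (Sarason \cite{Sar}, Conway and Olin \cite{CO}, see also \cite{Br78}.) If $T$ is a non-scalar subnormal operator, then the weak$^*$ closed unital algebra generated by $T$ either contains an idempotent other than $0$ and $I$, or is the image of $H^\infty$ under an isometric algebra isomorphism which is a weak$^*$ homeomorphism.
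\item[(C)] (\cite[Theorem 1.1]{Rel}; see \cite{OAI} for the hyperfinite $\mathrm{II}_1$ factor.) Every factor $M$ of type II with separable predual contains an operator $S$ such that $\Lat_M(S)$ is trivial.
\end{itemize}
The recent result (C) enters only in the implication (ii)$\Rightarrow$(iii) of Theorem \ref{main1}.

The next two lemmas are the standard part of Brown's method.

\begin{lemma}\label{criterion}
Let $T\in M$ be non-scalar and $\la\in\CC$. Suppose that $x,y\in H$ are non-zero and $\langle b(T-\la)^nx,y\rangle=0$ for all $b\in N$ and $n\ge1$. Then $\Lat_M(T)$ is non-trivial.
\end{lemma}

\begin{proof}
The closed span of the vectors $b(T-\la)^nx$, $b\in N$, $n\ge1$, is invariant under $T$ and $N$, and is orthogonal to $y$. If it is zero, then we take $\ker(T-\la)$ instead.
\end{proof}

\begin{lemma}\label{iteration}
Let $Y$ and $Q$ be Banach spaces, $Y_0\subset Y$ a linear subspace, and $B:H\times Y\to Q$ a bounded sesquilinear map. Suppose that for all $x\in H$, $y\in Y_0$, $L\in Q$ and $\e>0$ there are $u\in H$ and $v\in Y_0$ with
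$$
\|u\|,\|v\|\le\|L\|^{1/2}+\e,\qquad \|B(x+u,y+v)-B(x,y)-L\|<\e.
$$
Then for all $x\in H$, $y\in Y_0$ and $L\in Q$ there are $x'\in H$ and $y'\in Y$ with
$$
B(x',y')=L,\qquad \|x'-x\|,\|y'-y\|\le2\|L-B(x,y)\|^{1/2}.
$$
\end{lemma}

\begin{proof}
We may assume that $\e_0:=\|L-B(x,y)\|>0$. Choose $\e_k>0$ with $\sum_{k\ge1}(\e_k+\e_k^{1/2})\le\e_0^{1/2}$, and put $(x_0,y_0)=(x,y)$. Applying the hypothesis to $x_{k-1}$, $y_{k-1}$ and $L-B(x_{k-1},y_{k-1})$, we get $x_k\in H$ and $y_k\in Y_0$ with
$$
\|L-B(x_k,y_k)\|<\e_k,\qquad \|x_k-x_{k-1}\|,\|y_k-y_{k-1}\|\le\e_{k-1}^{1/2}+\e_k .
$$
Let $x'$ and $y'$ be the limits of these sequences.
\end{proof}

We also need a form of the unitary dilation that respects the commutant.

\begin{lemma}\label{model}
Let $M$ be a factor of type {\rm III} and $T\in M$ a completely non-unitary contraction. Then there is an isometry $J:H\to L^2(\TT;H)$ such that
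$$
Jb=bJ\quad(b\in N),\qquad J^*M_fJ=f(T)\quad(f\in H^\infty).
$$
\end{lemma}

\begin{proof}
Let $U$ be the minimal unitary dilation of $T$, acting on $K\supset H$. For $b\in N$ put $\pi(b)\sum_kU^kh_k=\sum_kU^kbh_k$, where the sums are finite and $h_k\in H$. Since $\langle U^kh,U^lh'\rangle=\langle T^{k-l}h,h'\rangle$ for $k\ge l$, this formula defines a unitary operator when $b$ is unitary. By linearity it defines a $*$-representation $\pi$ of $N$ on $K$ which commutes with $U$.

The operators $U-T$ and $U^*-T^*$, regarded as maps from $H$ to $K$, intertwine $b$ with $\pi(b)$ for all $b\in N$. Hence so do the partial isometries $w$ and $w_*$ in their polar decompositions. The ranges of $w$ and $w_*$ are wandering subspaces for $U$. As $T$ is completely non-unitary, their images under the powers $U^k$, $k\in\ZZ$, together span $K$, see \cite[Theorem II.1.1 and Proposition II.1.4]{NF}. So
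$$
A\Bigl(\sum_{k\in\ZZ}\zeta^k(h_k\oplus h_k')\Bigr)=\sum_{k\in\ZZ}U^k(wh_k+w_*h_k')
$$
defines a bounded operator $A:L^2(\TT;H\oplus H)\to K$ with dense range, and we have $AM_\zeta=UA$ and $A(b\oplus b)=\pi(b)A$. In the polar decomposition $A^*=J_0|A^*|$ the operator $J_0$ is therefore an isometry with $J_0U=M_\zeta J_0$ and $J_0\pi(b)=(b\oplus b)J_0$.

Let $J$ be the restriction of $J_0$ to $H$, followed pointwise by the isometry $h\oplus h'\mapsto S_1h+S_2h'$. Then $Jb=bJ$ and $J^*M_\zeta^nJ=T^n$ for $n\ge0$. The formula for $f(T)$ follows by weak$^*$ continuity.
\end{proof}

\section{Scalar compressions and factorization}\label{factsection}

In this section $M$ is a factor of type III, $T\in M$ is a completely non-unitary contraction with
\begin{equation}\label{isometric}
\|f(T)\|=\|f\|_\infty,\qquad f\in H^\infty,
\end{equation}
and $J$ is given by Lemma \ref{model}. For $x,y\in H$ define $x\cdot y\in L^1(\TT;N_*)$ by
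$$
(x\cdot y)(\zeta)=\om_{(Jx)(\zeta),(Jy)(\zeta)}.
$$
This product is sesquilinear, and
\begin{equation}\label{product}
|\langle x,y\rangle|\le\|x\cdot y\|=\|y\cdot x\|\le\|x\|\,\|y\|,
\end{equation}
\begin{equation}\label{moments}
\langle bT^nx,y\rangle=\int_\TT\zeta^n(x\cdot y)(\zeta)(b)\,dm(\zeta),\qquad b\in N,\ n\ge0.
\end{equation}
Our aim is to show that every element of $L^1(\TT;N_*)$ is a product.

Write $Jx=\sum_{k\in\ZZ}\zeta^kJ_kx$. The operators $J_k$ commute with $N$, so they belong to $M$. Let $\Pi_d$ be the orthogonal projection of $L^2(\TT;H)$ onto the trigonometric polynomials of degree at most $d$. We call $V\in M$ \emph{tight} if
$$
\lim_{d\to\infty}\|(I-\Pi_d)JV\|=0.
$$
If $V$ is tight, then so is $VA$ for every $A\in M$. The first lemma is a case of Sait\^o's non-commutative Egorov theorem \cite{Sai}. We include the short proof.

\begin{lemma}\label{egorov}
Every non-zero projection $p\in M$ majorizes a non-zero tight projection.
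\end{lemma}

\begin{proof}
The positive operators $R_d=J^*(I-\Pi_d)J\in M$ decrease strongly to $0$. Fix a unit vector $\xi\in pH$ and put $p_0=p$. Given $p_{j-1}$, choose $d_j$ with $\langle R_{d_j}p_{j-1}\xi,p_{j-1}\xi\rangle\le8^{-j}$. Let $p_j\le p_{j-1}$ be the spectral projection of $p_{j-1}R_{d_j}p_{j-1}$, considered on $p_{j-1}H$, for the interval $[0,2^{-j}]$. Then
$$
p_{j-1}-p_j\le2^jp_{j-1}R_{d_j}p_{j-1},\qquad\text{so}\qquad\langle(p_{j-1}-p_j)\xi,\xi\rangle\le4^{-j}.
$$
Hence $q=\inf_jp_j$ is non-zero, and $\|(I-\Pi_d)Jq\|^2=\|qR_dq\|\le2^{-j}$ for $d\ge d_j$.
\end{proof}

Tight isometries provide vectors that hardly interact with a given vector.

\begin{lemma}\label{vanishing}
If $V\in M$ is tight, then $\lim_{k\to\infty}\|(VS_k\xi)\cdot w\|=0$ for all $\xi,w\in H$.
\end{lemma}

\begin{proof}
Fix $d$ and put $F(\zeta)=\sum_{|l|\le d}\zeta^lJ_l$. By \eqref{omega},
$$
\|(VS_k\xi)\cdot w\|\le\|(I-\Pi_d)JV\|\,\|\xi\|\,\|w\|+\|\xi\|\int_\TT\|S_k^*V^*F(\zeta)^*(Jw)(\zeta)\|\,dm(\zeta).
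$$
The integral tends to $0$ as $k\to\infty$ by \eqref{Sk} and dominated convergence. Now let $d\to\infty$.
\end{proof}

Next we compress a finite tuple almost to a tuple of scalars.

\begin{lemma}\label{scalar}
Let $A_1,\dots,A_n\in M$, let $q\in M$ be a non-zero projection, and let $\de>0$. Then there are an isometry $V\in M$ with $VV^*\le q$ and $c_1,\dots,c_n\in\CC$ such that $\|V^*A_jV-c_jI\|\le\de$ for all $j$.
\end{lemma}

\begin{proof}
Passing to real and imaginary parts, we may assume that the $A_j$ are self-adjoint. Put $q_0=q$. Let $q_j\le q_{j-1}$ be a non-zero spectral projection of $q_{j-1}A_jq_{j-1}$, considered on $q_{j-1}H$, for an interval of length $\de$. Any isometry $V\in M$ with $VV^*=q_n$ will do.
\end{proof}

For $\e>0$ let $\mathcal G_\e$ be the set of all densities $g$ for which there is a tight isometry $V\in M$ with
\begin{equation}\label{Geps}
\|(V\xi)\cdot(V\eta)-g\otimes\om_{\xi,\eta}\|\le\e\|\xi\|\,\|\eta\|,\qquad\xi,\eta\in H.
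\end{equation}
These sets replace the essential numerical ranges of the tuples $(T,\dots,T^n)$ used in \cite{MT}. The following proposition, which is the key step, says that they are large.

\begin{proposition}\label{densities}
For every $\e>0$ the convex hull of $\mathcal G_\e$ is dense, in the norm of $L^1(\TT)$, in the set of all densities.
\end{proposition}

\begin{proof}
Let $E\subset\TT$ be a Borel set with $m(E)>0$, and let $0<\de<\min(1,\e/6)$. We first find $g\in\mathcal G_\e$ with $\int_Eg\,dm\ge1-\de$.

The operator $A=J^*M_{\chi_E}J$ belongs to $M$, and $0\le A\le I$. If $f$ is an outer function with $|f|^2=(1+\chi_E)/2$ on $\TT$, then $f(T)^*f(T)\le(I+A)/2$. So $\|A\|=1$ by \eqref{isometric}, and the spectral projection $p$ of $A$ for $[1-\de,1]$ is non-zero. By Lemma \ref{egorov} there is a non-zero tight projection $q\le p$. Choose $d$ with $\|(I-\Pi_d)Jq\|\le\de$, and put $F(\zeta)=\sum_{|l|\le d}\zeta^lJ_l$.

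Apply Lemma \ref{scalar} to the finitely many coefficients of $F^*F$. We get an isometry $V\in M$ with $VV^*\le q$ and a scalar trigonometric polynomial $c$ such that
$$
\|V^*F(\zeta)^*F(\zeta)V-c(\zeta)I\|\le\de,\qquad\zeta\in\TT.
$$
The isometry $V=qV$ is tight. By \eqref{omega},
$$
\|\om_{F(\zeta)V\xi,F(\zeta)V\eta}-c(\zeta)\om_{\xi,\eta}\|\le\de\|\xi\|\,\|\eta\|.
$$
Since $F(\cdot)V\xi=\Pi_dJV\xi$ differs from $JV\xi$ by at most $\de\|\xi\|$ in $L^2(\TT;H)$, and similarly for $\eta$, it follows that
\begin{equation}\label{threedelta}
\|(V\xi)\cdot(V\eta)-c\otimes\om_{\xi,\eta}\|\le3\de\|\xi\|\,\|\eta\|,\qquad\xi,\eta\in H.
\end{equation}
Fix a unit vector $\xi_0$ and consider the density $g(\zeta)=\|(JV\xi_0)(\zeta)\|^2$. Taking $\xi=\eta=\xi_0$ in \eqref{threedelta} and evaluating the functionals at $I$, we get $\|g-c\|_1\le3\de$. Hence \eqref{Geps} holds, and $g\in\mathcal G_\e$. Moreover,
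$$
\int_Eg\,dm=\langle AV\xi_0,V\xi_0\rangle\ge1-\de.
$$

Now let $h\in L^\infty(\TT)$ be real. Applying this to the sets $E=\{h>t\}$ with $t<\operatorname{ess\,sup}h$, and letting $\de\to0$, we obtain
$$
\sup_{g\in\mathcal G_\e}\int_\TT gh\,dm=\operatorname{ess\,sup}h .
$$
So no density can be separated from $\mathcal G_\e$, and the Hahn--Banach theorem finishes the proof.
\end{proof}

\begin{proposition}\label{approx}
Let $L\in L^1(\TT;N_*)$, let $\mathcal W\subset H$ be finite, and let $\e>0$. Then there are $u,v\in H$ such that
$$
\|u\|,\|v\|\le\|L\|^{1/2}+\e,\qquad\|u\cdot v-L\|<\e,
$$
and $\|u\cdot w\|,\|v\cdot w\|<\e$ for all $w\in\mathcal W$.
\end{proposition}

\begin{proof}
Let $\de>0$. Approximate $L$ by a simple function of norm at most $\|L\|$. It has the form $\sum_if_i\otimes\om_i'$, where the $f_i$ are densities and $\sum_i\|\om_i'\|\le\|L\|$. So by Proposition \ref{densities} there are $g_1,\dots,g_n\in\mathcal G_\de$ and $\om_1,\dots,\om_n\in N_*$ with
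$$
\sum_{j=1}^n\|\om_j\|\le\|L\|,\qquad\Bigl\|L-\sum_{j=1}^ng_j\otimes\om_j\Bigr\|<\de.
$$
Let $V_j$ be a tight isometry associated with $g_j$, write $\om_j=\om_{\xi_j,\eta_j}$ as in \eqref{vector}, and put
$$
u_j=V_jS_{k_j}\xi_j,\qquad v_j=V_jS_{k_j}\eta_j.
$$
Since $\om_{S_k\xi_j,S_k\eta_j}=\om_j$, we have $\|u_j\cdot v_j-g_j\otimes\om_j\|\le\de\|\om_j\|$ for any choice of $k_j$. By Lemma \ref{vanishing} we can choose $k_1,\dots,k_n$ successively so that
$$
\|u_j\cdot w\|,\ \|v_j\cdot w\|<\de n^{-2},\qquad w\in\mathcal W\cup\{u_i,v_i:i<j\}.
$$
Put $u=\sum_ju_j$ and $v=\sum_jv_j$. By \eqref{product},
$$
\|u\|^2,\|v\|^2\le\|L\|+\de,\qquad\|u\cdot v-L\|\le\de(2+\|L\|),
$$
and $\|u\cdot w\|,\|v\cdot w\|<\de$ for $w\in\mathcal W$. It remains to take $\de$ small.
\end{proof}

Proposition \ref{approx} with $\mathcal W=\{x,y\}$ verifies the hypothesis of Lemma \ref{iteration} for $Y=Y_0=H$ and $B(x,y)=x\cdot y$. We have thus proved the factorization theorem.

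\begin{theorem}\label{factorization}
For all $L\in L^1(\TT;N_*)$ and $x,y\in H$ there are $x',y'\in H$ such that
$$
x'\cdot y'=L,\qquad\|x'-x\|,\|y'-y\|\le2\|L-x\cdot y\|^{1/2}.
$$
\end{theorem}

\section{Circles in the spectrum and the type of the factor}

The positive half of Theorem \ref{main1} will follow at once from Theorem \ref{factorization}. For the negative half we need to enlarge the spectrum of an operator in a type II factor. We do this by an unbounded similarity, built from operators of very small trace. Unbounded intertwiners were used to transfer invariant projections in \cite{OAI}.

\begin{proposition}\label{typeII}
Let $M$ be a factor of type {\rm II}, and suppose that $\Lat_M(S)$ is trivial for some $S\in M$. Then there is a contraction $T\in M$ such that $\si(T)=\overline\DD$ and $\Lat_M(T)$ is trivial.
\end{proposition}

\begin{proof}
We may assume that $\|S\|<1$. The operator $S$ is non-scalar and has no eigenvalues, so it is not algebraic. Let $\tau$ be a faithful normal semifinite trace on $M$, and let $\|\cdot\|_2$ be the norm of $L^2(M,\tau)$. For positive $A$ we write $|y|_A^2=\tau(y^*Ay)$.

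Choose a pure state $\psi$ of $M$ which does not vanish on some finite projection, and let $\pi$ be its GNS representation. Every non-zero two-sided ideal of a factor contains all finite projections. Hence $\pi$ is faithful, and $\pi(S)$ is not algebraic. By Kaplansky's lemma on locally algebraic operators, there is a vector $v$ such that $\rho(\pi(S))^*v\ne0$ for every non-zero polynomial $\rho$. A non-zero $f\in H^2$ is the product of a polynomial and a function without zeros in $\{|z|\le\|S\|\}$, so $f(\pi(S))^*v\ne0$ as well. This means that the map
$$
u\mapsto\bigl(\langle\pi(S)^nu,v\rangle\bigr)_{n\ge0}
$$
has dense range in $\ell^2$.

Let $\la\in\DD$ and $\e>0$. By Kadison's transitivity theorem, every vector in the GNS space is the image of the cyclic vector under an element of $\pi(M)$. Approximating the sequence $(\la^n)$, we therefore find $a,b\in M$ with
$$
\psi(a^*b)=1,\qquad\sum_{n\ge0}|\psi(a^*S^n(S-\la)b)|^2<\e^2.
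$$
For any $A_1,\dots,A_k\in M$ there are non-zero projections $p\in M$ for which all the norms $\|pA_ip-\psi(A_i)p\|$ are arbitrarily small. Indeed, since $\psi$ is pure, $A_i-\psi(A_i)I=l_i+r_i^*$ with $\psi(l_i^*l_i)=\psi(r_i^*r_i)=0$, see \cite[Section 10.2]{KR}. The operator $\sum_i(l_i^*l_i+r_i^*r_i)$ is not invertible, and we take its spectral projection for a short interval $[0,\de]$. As $\|S\|<1$, only finitely many $n$ have to be treated in this way, and we obtain a projection $p\ne0$ with
$$
\|pa^*bp-p\|<\tfrac12,\qquad\sum_{n\ge0}\|pa^*S^n(S-\la)bp\|^2<\e^2.
$$
For a non-zero finite projection $q\le p$ put
$$
\Gamma=\sum_{n\ge0}S^{*n}aqa^*S^n,\qquad y=\tau(q)^{-1/2}bq.
$$
Since $|z|_\Gamma^2=\sum_n\|qa^*S^nz\|_2^2$ for $z\in M$, we have
\begin{equation}\label{gamma}
S^*\Gamma S\le\Gamma,\qquad|y|_\Gamma\ge\tfrac12,\qquad|(S-\la)y|_\Gamma\le\e,\qquad\|y\|_2\le\|b\|.
\end{equation}
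These bounds do not depend on $q$. On the other hand,
$$
\tau(\Gamma)\le\|a\|^2(1-\|S\|^2)^{-1}\tau(q),
$$
which can be made arbitrarily small because $M$ is of type II.

Now let $(\la_j)$ be a dense sequence in $\DD$ and $\e_j=1/j$. We construct $A_j\ge0$ and $y_j$ in $M$ inductively. At the $j$-th step take $a_j,b_j,p_j$ as above for $\la_j$ and $\e_j$. Choose $t_j>0$ so large that
$$
t_j\e_j^2\ge1+4\|b_j\|^2\,\Bigl\|I+\sum_{i<j}A_i\Bigr\|.
$$
Then choose $q_j\le p_j$, with corresponding $\Gamma_j$ and $y_j$, so small that $A_j=t_j\Gamma_j$ satisfies
$$
\tau(A_j)\le2^{-j},\qquad4\|y_i\|^2\tau(A_j)\le2^{-j}\quad(i<j).
$$
The series $A=\sum_jA_j$ converges in $L^1(M,\tau)$, and $S^*(I+A)S\le I+A$. Using \eqref{gamma} and the choice of $t_j$, we get
\begin{equation}\label{eigen}
|y_j|_{I+A}^2\ge\frac{t_j}4,\qquad|(S-\la_j)y_j|_{I+A}^2\le2t_j\e_j^2.
\end{equation}

We work in the $*$-algebra of $\tau$-measurable operators, see \cite{Ne}. Put $h=(I+A)^{1/2}$, so that $h^{-1}\in M$, and define $T=hSh^{-1}$. Then $T^*T\le I$, and so $T$ is a contraction in $M$. By \eqref{eigen}, the non-zero elements $hy_j\in L^2(M,\tau)$ satisfy
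$$
\|(T-\la_j)hy_j\|_2^2\le8\e_j^2\|hy_j\|_2^2.
$$
Every point of $\overline\DD$ is the limit of a subsequence of $(\la_j)$. Hence $\si(T)=\overline\DD$.

Finally, suppose that $P\in\Lat_M(T)$ and $P\ne0,I$. Let $P'$ be the range projection of $h^{-1}P$. Then $P'\ne0$, and $P'\in\Lat_M(S)$ because $Sh^{-1}P=h^{-1}PTP$. The measurable operator $z=(I-P)h$ is non-zero and $zh^{-1}P=0$. The kernel of $z$ is closed and contains the range of $h^{-1}P$, so $P'\ne I$. This contradicts the assumption on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Clearly (i) implies (ii). The implication (ii)$\Rightarrow$(iii) follows from (C) and Proposition \ref{typeII}.
\smallskip

(iii)$\Rightarrow$(i): Let $T\in M$ be a contraction with $\TT\subset\si(T)$. If $M$ is not a factor, then we take a central projection. If $M$ is a factor of type I, then it is isomorphic to $B(K)$ for a Hilbert space $K$, and \cite{BCP} applies.

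Let $M$ be a factor of type III, and suppose that $\Lat_M(T)$ is trivial. Then $T$ is not unitary, since otherwise it would have non-trivial spectral projections. The largest reducing subspace on which $T$ is unitary is invariant under $N$, and so it is zero. Thus $T$ is completely non-unitary. A hyperinvariant subspace of $T$ is invariant under $N$, and hence trivial. So (A) gives \eqref{isometric}.

Let $\om$ be a normal state of $N$. By Theorem \ref{factorization} there are $x,y\in H$ with $x\cdot y=1\otimes\om$. By \eqref{moments}, $\langle x,y\rangle=1$ and $\langle bT^nx,y\rangle=0$ for all $b\in N$ and $n\ge1$. Lemma \ref{criterion} now gives a contradiction.
\end{proof}

\section{Exact compressions of powers}

This section is devoted to Theorem \ref{main2}. As in the dilation theory of \cite{BFP}, we first compress $T$ to diagonal operators and then pass to general strict contractions. Each of the two steps needs a lemma.

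\begin{lemma}\label{orthogonal}
Let $e_1,e_2,\dots$ be non-zero projections in a factor $M$ of type {\rm III}. Then there are mutually orthogonal non-zero projections $q_j\le e_j$ in $M$.
\end{lemma}

\begin{proof}
Let $e$ and $f\ne0$ be projections in $M$, let $\xi\in H$ and $\de>0$. We claim that there are projections $e'\le e$ and $0\ne f'\le f$ in $M$ with $e'f'=0$ and $\|(e-e')\xi\|<\de$. This is clear if $a=efe$ is zero. Otherwise let $s$ be the support of $a$. A maximal abelian $*$-subalgebra of $sMs$ containing $a$ has no minimal projections, so it contains a projection $r\ne0$ with $\|r\xi\|<\de$. Then $rfr=ar\ne0$ and $(e-r)fr=(e-r)ar=0$. So we can take $e'=e-r$, and let $f'$ be the range projection of $fr$.

Fix a unit vector $\xi\in e_1H$. Apply the claim successively with $f=e_j$ and $\de=2^{-j}$, $j=2,3,\dots$, starting from $e=e_1$ and replacing $e$ by $e'$ each time. The infimum $q_1$ of the resulting decreasing sequence satisfies $\|\xi-q_1\xi\|\le1/2$. Thus $q_1\ne0$, and $q_1$ is orthogonal to a non-zero subprojection of each $e_j$, $j\ge2$. Repeating the procedure with these subprojections gives $q_2$, and so on.
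\end{proof}

\begin{lemma}\label{poisson}
Let $C\in M$ and $\|C\|<1$. Then there are $\la_j\in\DD$ and positive operators $B_j\in M$ such that
$$
C^n=\sum_{j=1}^\infty\la_j^nB_j,\qquad n\ge0,
$$
with convergence in norm.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of finite sums $\sum_jp_{\la_j}B_j$ with $\la_j\in\DD$ and $0\le B_j\in M$. Every norm continuous function from $\TT$ to the positive cone of $M$ is a uniform limit of functions in $\mathcal P$: take Riemann sums of its Poisson integral. So if $G:\TT\to M$ is continuous and $G\ge\gamma I$ for some $\gamma>0$, then, approximating $G-\gamma I$, we find $G'\in\mathcal P$ with
$$
\frac\gamma2I\le G-G'\le\frac{3\gamma}2I.
$$
Here $\gamma$ can be taken as small as we like, and the argument can be repeated with $G-G'$. Hence $G=\sum_{j=1}^\infty p_{\la_j}B_j$ with $B_j\ge0$, and the series converges uniformly. Apply this to
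\begin{align*}
G(\zeta)&=(I-\bar\zeta C)^{-1}+(I-\zeta C^*)^{-1}-I\\
&=(I-\bar\zeta C)^{-1}(I-CC^*)(I-\zeta C^*)^{-1},
\end{align*}
multiply by $\zeta^n$, and integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The implication (i)$\Rightarrow$(ii) follows from Theorem \ref{factorization} and \eqref{moments}.
\smallskip

(ii)$\Rightarrow$(iii): Let $\la_j$ and $B_j$ be given by Lemma \ref{poisson}. Choose a normal state $\om$ of $N$ and isometries $s_j\in N$ with mutually orthogonal ranges. Let $x,y$ be given by (ii) for
$$
L=\sum_{j=1}^\infty2^{-j}p_{\la_j}\otimes\om(s_j^*\,\cdot\,s_j),
$$
and put $x_j=s_j^*x$, $y_j=s_j^*y$. For $b\in N$ and $n\ge0$ we have
\begin{equation}\label{system}
\langle bT^nx_j,y_i\rangle=\langle s_ibs_j^*T^nx,y\rangle=\de_{ij}2^{-j}\la_j^n\om(b).
\end{equation}
Let $H_0$ be the closed span of the vectors $bT^n(T-\la_j)x_j$, where $b\in N$, $n\ge0$ and $j\ge1$. It is invariant under $T$ and $N$. Let $P\in M$ be the projection onto $H_0^\perp$. By \eqref{system}, $y_j\perp H_0$ and $\langle x_j,y_j\rangle\ne0$. So $Px_j\ne0$. Moreover,
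$$
PT^nPx_j=PT^nx_j=\la_j^nPx_j.
$$
Hence the projection $e_j\in M$ onto $\overline{NPx_j}$ satisfies $0\ne e_j\le P$ and $PT^ne_j=\la_j^ne_j$.

By Lemma \ref{orthogonal} there are isometries $V_j\in M$ with mutually orthogonal ranges and $V_jV_j^*\le e_j$. Then
$$
V_i^*T^nV_j=V_i^*PT^ne_jV_j=\de_{ij}\la_j^nI,\qquad n\ge0.
$$
Since $\sum_jB_j=I$, the series $V=\sum_jV_jB_j^{1/2}$ converges in norm to an isometry, and $V^*T^nV=\sum_j\la_j^nB_j=C^n$.
\smallskip

(iii)$\Rightarrow$(i): For $C=\la I$ with $\la\in\DD$, weak$^*$ continuity gives $V^*f(T)V=f(\la)I$. So $|f(\la)|\le\|f(T)\|\le\|f\|_\infty$.
\smallskip

It remains to prove the last assertion. Here we follow an idea of Bercovici \cite{Be98}. Assume (i), and let $A\in M$ satisfy $\Lat_M(T)\subset\Lat_M(A)$. For every $x\in H$, the vector $Ax$ lies in the closed span of the vectors $bT^nx$. Thus
\begin{equation}\label{refl}
\langle bT^nx,y\rangle=0\quad(b\in N,\ n\ge0)\qquad\Longrightarrow\qquad\langle Ax,y\rangle=0.
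\end{equation}
In particular, $x\cdot y=0$ implies $\langle Ax,y\rangle=0$. By Theorem \ref{factorization} with $L=0$, for bounded sequences $(\xi_k)$ and $(\eta_k)$ we then have
\begin{equation}\label{refl2}
\xi_k\cdot\eta_k\to0\qquad\Longrightarrow\qquad\langle A\xi_k,\eta_k\rangle\to0.
\end{equation}

Let $x_i,y_i\in H$ for $1\le i\le n$. Put $L_i=-x_i\cdot y_i$ and $L_0=\sum_{i=1}^nx_i\cdot y_i$. For each $k$ apply Proposition \ref{approx} with $\e=1/k$ successively to $L_0,\dots,L_n$, and call the resulting vectors $u_{i,k},v_{i,k}$. At each step let $\mathcal W$ consist of all $x_j,y_j$, the vectors already chosen, and the images of all these under $A$ and $A^*$. As $k\to\infty$,
$$
(x_i+u_{i,k})\cdot(y_i+v_{i,k})\to0\quad(1\le i\le n),\qquad
\Bigl(\sum_{i=0}^nu_{i,k}\Bigr)\cdot\Bigl(\sum_{i=0}^nv_{i,k}\Bigr)\to0.
$$
Apply \eqref{refl2} to these sequences. The mixed terms tend to zero by \eqref{product} and the choice of $\mathcal W$, so
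$$
\langle Au_{i,k},v_{i,k}\rangle\to-\langle Ax_i,y_i\rangle\quad(1\le i\le n),\qquad\sum_{i=0}^n\langle Au_{i,k},v_{i,k}\rangle\to0.
$$
Consequently,
$$
\Bigl|\sum_{i=1}^n\langle Ax_i,y_i\rangle\Bigr|=\lim_{k\to\infty}|\langle Au_{0,k},v_{0,k}\rangle|\le\|A\|\,\Bigl\|\sum_{i=1}^nx_i\cdot y_i\Bigr\|.
$$
So $\Phi(x\cdot y)=\langle Ax,y\rangle$ defines a bounded linear functional $\Phi$ on $L^1(\TT;N_*)$.

For $g\in L^1(\TT)$ define $c_g\in N$ by $\om(c_g)=\Phi(g\otimes\om)$, $\om\in N_*$. Write $g\otimes\om=x\cdot y$. For $b\in N$ the equality $\langle Abx,y\rangle=\langle Ax,b^*y\rangle$ reads $\om(c_gb)=\om(bc_g)$. Since $N$ is a factor, $c_g$ is a scalar. Hence there is $f\in L^\infty(\TT)$ with $c_g=(\int fg\,dm)I$ for all $g$. It follows that $\Phi(L)=\int f(\zeta)L(\zeta)(I)\,dm(\zeta)$ for all $L$, that is, $A=J^*M_fJ$.

Finally, let $k\ge1$ and write $\zeta^k\otimes\om=x\cdot y$, where $\om$ is a normal state. By \eqref{moments} and \eqref{refl}, $\int f\zeta^k\,dm=\langle Ax,y\rangle=0$. So $f\in H^\infty$ and $A=f(T)$.
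\end{proof}

\begin{remark}
Both standing assumptions are needed for (i)$\Rightarrow$(iii). In $B(H)$, the unilateral shift of multiplicity one satisfies (i). It has no infinite-dimensional wandering subspace, so (iii) fails for $C=0$. In a type III factor, let $U$ be a unitary which generates a maximal abelian subalgebra and whose spectral measure is equivalent to $m$. Then (i) holds. If $P\ne0$ and $PU^nP=0$ for all $n\ge1$, then $a\mapsto\sum_{n\in\ZZ}U^naU^{-n}$ would embed $PMP$ into the abelian algebra $\{U\}'\cap M$, which is impossible.
\end{remark}

\section{Subnormal and hyponormal operators}

We turn to Theorem \ref{main3}. For hyponormal operators the type II case is the easy one, because the inequality of Berger and Shaw \cite{BS} can be applied with arbitrarily small multiplicity. The argument below adapts Voiculescu's approach to that inequality \cite{Vo}, and needs no assumption on the spectrum.

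\begin{proposition}\label{bergershaw}
If $M$ is a factor of type {\rm II} and $T\in M$ is hyponormal, then $\Lat_M(T)$ is non-trivial.
\end{proposition}

\begin{proof}
This is clear for normal $T$, so let $D=T^*T-TT^*\ne0$. Let $\tau$ be a faithful normal semifinite trace, and choose a projection $e\ne0$ with $\|T\|^2\tau(e)<\tau(D)$. Let $P_n$ be the supremum of the range projections of $e,Te,\dots,T^ne$. Then $\tau(P_{n+1}-P_n)\le\tau(e)$ and $(I-P_n)TP_n=(P_{n+1}-P_n)TP_n$. Therefore
$$
\tau(D^{1/2}P_nD^{1/2})=\|(I-P_n)TP_n\|_2^2-\|P_nT(I-P_n)\|_2^2\le\|T\|^2\tau(e).
$$
By normality of $\tau$, the non-zero invariant projection $\sup_nP_n$ is different from $I$.
\end{proof}

In type III we cannot use a unitary dilation. Following the local spectral approach of Brown \cite{Br87} and of Eschmeier and Prunaru \cite{EP}, we use vectors with small local spectrum for $T^*$. They are supplied by the next lemma.

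\begin{lemma}\label{local}
Let $T\in B(H)$ be hyponormal and $u\in H$. Then there is $v\in H$ such that
$$
\|v-u\|^2+\sum_{n\ge1}\|T^{*n}v\|^2\le\|T^*u\|^2.
$$
\end{lemma}

\begin{proof}
On the space of square summable sequences $g=(g_n)_{n\ge0}$ in $H$ consider $A=S-T$, where $S$ is the forward shift and $T$ acts coordinatewise. Then
$$
A^*A-AA^*=(I-SS^*)+(T^*T-TT^*)\ge I-SS^*,
$$
so $\|Ag\|\ge\|g_0\|$. For $\tilde u=(u,0,0,\dots)$ this gives
$$
|\langle Ag,\tilde u\rangle|=|\langle g_0,T^*u\rangle|\le\|T^*u\|\,\|Ag\|.
$$
Hence the distance from $\tilde u$ to $\ker A^*$ is at most $\|T^*u\|$. The elements of $\ker A^*$ have the form $(v,T^*v,T^{*2}v,\dots)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{thick}
If $M$ is a factor of type {\rm III} and $T\in M$ is hyponormal with thick spectrum, then $\Lat_M(T)$ is non-trivial.
\end{proposition}

\begin{proof}
Let $\Omega$ be as in the definition of thickness, and put $\Lambda=\si(T)\cap\Omega$. We may assume that no operator $T-\la$ with $\la\in\Lambda$ is bounded below, since otherwise its range projection is a non-trivial element of $\Lat_M(T)$.

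Let $\mathcal F$ be the space of bounded holomorphic functions $F:\Omega\to N$ with the supremum norm. Then $\|F\|=\sup_{\la\in\Lambda}\|F(\la)\|$. The Taylor coefficients $F_n(\la)$ of $F$ at $\la\in\Omega$ satisfy
\begin{equation}\label{cauchy}
\|F_n(\la)\|\le\dist(\la,\partial\Omega)^{-n}\|F\|.
\end{equation}
For $\la\in\Omega$ and $\om\in N_*$ let $[\la,\om]$ be the functional $F\mapsto\om(F(\la))$, and let $Q\subset\mathcal F^*$ be the closed span of all these functionals. By \eqref{cauchy}, the map $\la\mapsto[\la,\om]$ is holomorphic. So the functionals $F\mapsto\om(F_n(\la))$ belong to $Q$ as well.

Every $\Phi\in Q^*$ is the evaluation at the function $F\in\mathcal F$ defined by $\om(F(\la))=\Phi([\la,\om])$. Hence
$$
\|\Phi\|\le\|F\|=\sup\{|\Phi([\la,\om])|:\la\in\Lambda,\ \|\om\|\le1\}.
$$
By the Hahn--Banach theorem and \eqref{vector}, every $L\in Q$ is therefore a limit of functionals
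\begin{equation}\label{atomic}
L'=\sum_{j=1}^l[\la_j,\om_{\xi_j,\eta_j}],\qquad\sum_{j=1}^l\|\xi_j\|^2=\sum_{j=1}^l\|\eta_j\|^2\le\|L\|,
\end{equation}
where the points $\la_j\in\Lambda$ are distinct.

Suppose that $\la\in\Omega$ and $w\in H$ satisfy $\|(T-\la)^{*n}w\|=O(r^n)$ for some $r<\dist(\la,\partial\Omega)$. Then
$$
y_{\la,w}(F)=\sum_{n\ge0}F_n(\la)^*(T-\la)^{*n}w
$$
defines a bounded conjugate-linear map from $\mathcal F$ to $H$. Let $Y_0$ be the linear span of these maps, and let $Y$ be its closure in the operator norm. Every $y\in Y$ satisfies
\begin{equation}\label{module}
y(zF)=T^*y(F),\qquad y(Fb)=b^*y(F),\qquad F\in\mathcal F,\ b\in N,
\end{equation}
since each $y_{\la,w}$ does. The formula $B(x,y)(F)=\langle x,y(F)\rangle$ defines a bounded sesquilinear map $B:H\times Y\to Q$.

We verify the hypothesis of Lemma \ref{iteration}. Let $x\in H$, $y\in Y_0$ and $L\in Q$. Fix $L'$ as in \eqref{atomic} close to $L$, and put $r=\frac12\min_j\dist(\la_j,\partial\Omega)$. Let $0<\de<1$. In what follows, the constants in $O(\de)$ depend only on $x$, $y$ and the data in \eqref{atomic}.

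The spectral projection of $|T-\la_j|$ for $[0,\de]$ is non-zero. So there are isometries $V_j\in M$ with
$$
\|(T-\la_j)^*V_j\|\le\|(T-\la_j)V_j\|\le\de.
$$
Replacing $V_j$ by $V_jS_k$ with $k$ large, we may also assume that $\|V_j^*x\|\le\de$ and $\|V_j^*y(I)\|\le\de$. The identity
$$
(\la_i-\la_j)V_i^*V_j=V_i^*(T-\la_j)V_j-V_i^*(T-\la_i)V_j
$$
shows that $\|V_i^*V_j\|=O(\de)$ for $i\ne j$. Lemma \ref{local}, applied to $(T-\la_j)/r$ and $V_j\eta_j$, gives $w_j\in H$ with
$$
\|w_j-V_j\eta_j\|\le\de r^{-1}\|\eta_j\|,\qquad\|(T-\la_j)^{*n}w_j\|\le\de r^{n-1}\|\eta_j\|\quad(n\ge1).
$$
Put $u=\sum_jV_j\xi_j$ and $v=\sum_jy_{\la_j,w_j}\in Y_0$. By \eqref{cauchy},
$$
v(F)=\sum_{j=1}^lV_jF(\la_j)^*\eta_j+O(\de)
$$
uniformly for $\|F\|\le1$. It follows that
$$
\|u\|^2,\|v\|^2\le\|L\|+O(\de),\qquad\|B(u,v)-L'\|=O(\de),\qquad\|B(x,v)\|=O(\de).
$$
To estimate $B(u,y)$, let $\|F\|\le1$ and write $F=F(\la_j)+(z-\la_j)G_j$. By the maximum principle, $\|G_j\|\le2/r$. So \eqref{module} gives
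$$
\langle V_j\xi_j,y(F)\rangle=\langle F(\la_j)\xi_j,V_j^*y(I)\rangle+\langle(T-\la_j)V_j\xi_j,y(G_j)\rangle=O(\de).
$$
Thus $\|B(u,y)\|=O(\de)$. Taking $\de$ small, we obtain the hypothesis of Lemma \ref{iteration}.

Now fix $\la\in\Omega$ and a normal state $\om$ of $N$. By Lemma \ref{iteration} there are $x\in H$ and $y\in Y$ with $B(x,y)=[\la,\om]$. Then $\langle x,y(I)\rangle=1$, and by \eqref{module},
$$
\langle b(T-\la)^nx,y(I)\rangle=\langle x,y((z-\la)^nb)\rangle=0,\qquad b\in N,\ n\ge1.
$$
Since a thick set is infinite, $T$ is non-scalar, and Lemma \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $M$ be the von Neumann algebra generated by $T$. We may assume that $M$ is a factor. If it is of type I, then up to unitary equivalence $M=B(K)\otimes I$ and $T=T_0\otimes I$, where $T_0$ satisfies the same hypothesis as $T$. So the statement follows from \cite{Br78} and \cite{Br87}. If $M$ is of type II, then Proposition \ref{bergershaw} applies, because subnormal operators are hyponormal.

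Let $M$ be of type III. In view of Proposition \ref{thick}, we only have to consider subnormal $T$. Let $\mathcal A\subset M$ be the weak$^*$ closed unital algebra generated by $T$. The range projection of any idempotent in $\mathcal A$ belongs to $\Lat_M(T)$. So by (B) we may assume that there is an isometric algebra isomorphism of $H^\infty$ onto $\mathcal A$ which is a weak$^*$ homeomorphism. Let $Z$ be the image of the function $z$.

Then $Z$ is a contraction, and $\|\zeta+Z\|=2$ for every $\zeta\in\TT$. By the parallelogram law, $\zeta-Z$ is not bounded below. Hence $\TT\subset\si(Z)$, and $\Lat_M(Z)$ is non-trivial by Theorem \ref{main1}. Since $T$ is a weak$^*$ limit of polynomials in $Z$, we have $\Lat_M(Z)\subset\Lat_M(T)$.
\end{proof}

\begin{remark}
Two questions are not settled here. The first is whether thickness can be omitted in Proposition \ref{thick}. The second is whether statement (i) of Theorem \ref{main1} holds in a factor of type $\mathrm{II}_\infty$ when $\si(T)$ is replaced by the spectrum modulo the closed ideal generated by the finite projections.
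\end{remark}

\end{document}
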